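\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,stmaryrd,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\topo}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\modeq}{\equiv_{\Lambda}}
\newcommand{\bisim}{\leftrightarroweq_{\Lambda}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}[1]{\widetilde{#1}}

\title[Equivalence via Sobrification]
      {Coalgebraic Geometric Logic:\\ Equivalence via Sobrification}
\author{Claude}
\date{Autonomous unpublished manuscript}

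\begin{document}

\begin{abstract}
Using the universal property of sobrification, we give a short proof of the
theorem of Bezhanishvili, de Groot and Venema that modal equivalence,
behavioural equivalence and $\Lambda$-bisimilarity agree in coalgebraic
geometric logic. One argument covers topological, sober and compact sober
spaces. It needs no algebra of formulas, no normal form, no truth lemma and no
final model, and it does not use the hypothesis of Scott-continuity. Under that
hypothesis, the same construction also yields their final model theorem.
\end{abstract}

\maketitle

\section{Introduction}

The connectives of geometric logic are finite conjunction and arbitrary
disjunction, so its formulas denote open sets~\cite{Vic89}. Bezhanishvili,
de Groot and Venema~\cite{BGV22} add modalities, given by a set $\Lambda$ of
predicate liftings, and interpret the resulting language in coalgebras for a
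functor $\T$ on a category of spaces. The result they single out as their main
finding~\cite[Theorem~8.10]{BGV22} concerns endofunctors on $\cat{Top}$ that
preserve sobriety, and arbitrary endofunctors on $\cat{Sob}$ or $\cat{KSob}$.
It says that $\Lambda$-bisimilarity, modal equivalence and behavioural
equivalence agree whenever $\Lambda$ is characteristic, monotone extendable and
Scott-continuous.

The substance of the theorem is that two modally equivalent states can be
identified by morphisms into a common model. In~\cite[Section~7]{BGV22} this
model is obtained from algebra. A normal form lemma shows that the formulas
modulo equivalence form a set, and hence a frame. This frame is made into an
algebra for a functor dual to $\T$, by a map which is defined on generators and
then checked against all relations between them. The algebra is dualised, a
truth lemma is proved, and the theory maps are shown to be morphisms. The
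resulting space need not be compact, so for $\cat{KSob}$ the construction is
repeated with another frame~\cite[Theorem~8.9]{BGV22}, the details being
deferred to~\cite{Gro18}.

Our aim is to replace all of these steps by one continuity check. We put the two
given models side by side, keep only the definable open sets, and pass from the
resulting space $\topo{W}$ to its sobrification $\topo{Y}$. The two transition
maps combine into a map $\topo{W}\to\T\topo{Y}$. This map is continuous, because
the preimage of a subbasic open is the truth set of a modal formula. It
therefore extends to $\topo{Y}$, and the equation expressing that it extends is
the equation required of a coalgebra morphism.

Several ingredients have precedents. The space $\topo{Y}$ is homeomorphic to the
one used for $\cat{KSob}$ in~\cite[Theorem~8.9]{BGV22}. What we contribute is
the way it receives its coalgebra structure, and the observation that this works
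in all three categories without Scott-continuity. Factoring a transition map
through a logical quotient is the familiar way to prove expressivity over
sets~\cite{Sch08}. Klin~\cite{Kli07} and Jacobs and Sokolova~\cite{JS10} turn it
into general theorems about dual adjunctions; see~\cite{GHK20} for bisimulations
in that setting. To apply those theorems one must supply an initial algebra of
formulas and a factorisation system, and verify that $\T$ preserves its monos
and that the transposed semantics consists of such monos. None of this is needed
below. Truth sets are also used to generate $\sigma$-algebras by Moss and
Viglizzo~\cite{MV06}, and topologies on Kripke models by Gumm and
Taheri~\cite{GT22}.

\medskip\noindent
The results are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:merge} contains the construction just described, and
      shows that modal equivalence implies behavioural equivalence.
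\item In Section~\ref{sec:bisim} we add the two elementary implications and
      obtain~\cite[Theorem~8.10]{BGV22}, with Scott-continuity removed from its
      hypotheses. An example shows that the theorem fails for compact Hausdorff
      spaces.
\item In Section~\ref{sec:final} we recover the final model
      theorem~\cite[Theorem~7.14]{BGV22} by applying the construction twice.
\end{itemize}
The only result quoted in the proofs of these theorems is the existence of
sobrifications.

\section{Preliminaries}

We collect the topological fact we need and recall the definitions
of~\cite{BGV22}.

\subsection{Sober spaces}

Write $\Omega\topo{X}$ for the set of opens of a space $\topo{X}$. A space is
\emph{sober} if each irreducible closed set is the closure of exactly one point.
In particular, sober spaces are $T_0$. The category of spaces and continuous
maps is $\cat{Top}$, and $\cat{Sob}$, $\cat{KSob}$ and $\cat{KHaus}$ are its
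full subcategories of sober, compact sober and compact Hausdorff spaces.

\begin{fact}[{\cite[Section~II.1]{Joh82}}]\label{fact:sob}
Every space $\topo{W}$ has a \emph{sobrification}, that is, a continuous map
$\eta:\topo{W}\to\topo{Y}$ into a sober space such that:
\begin{itemize}
\item[(S1)] $\eta^{-1}:\Omega\topo{Y}\to\Omega\topo{W}$ is a bijection;
\item[(S2)] every continuous map from $\topo{W}$ to a sober space equals
            $\nu\circ\eta$ for a unique continuous map $\nu$ on $\topo{Y}$.
\end{itemize}
\end{fact}

By (S1), open covers of $\topo{Y}$ correspond to open covers of $\topo{W}$, so
$\topo{Y}$ is compact if $\topo{W}$ is.

\subsection{Predicate liftings and models}

Let $\T$ be an endofunctor on a full subcategory $\cat{C}$ of $\cat{Top}$. We
abbreviate $(a_1,\dots,a_n)$ to $\vec a$ and take preimages of tuples
componentwise. An $n$-ary \emph{open predicate lifting} $\lambda$ is a family of
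maps $\lambda_{\topo{X}}:(\Omega\topo{X})^n\to\Omega\T\topo{X}$, for
$\topo{X}\in\cat{C}$, which is natural:
\[
  (\T f)^{-1}(\lambda_{\topo{Y}}(\vec b))=\lambda_{\topo{X}}(f^{-1}(\vec b))
  \qquad\text{for all } f:\topo{X}\to\topo{Y}\text{ in }\cat{C}.
\]
A \emph{signature} is a set $\Lambda$ of open predicate liftings. It is called
\begin{itemize}
\item \emph{characteristic} if, for each $\topo{X}\in\cat{C}$, the sets
      $\lambda_{\topo{X}}(\vec a)$ with $\lambda\in\Lambda$ and
      $a_k\in\Omega\topo{X}$ form a subbase of $\T\topo{X}$;
\item \emph{monotone extendable} if each $\lambda\in\Lambda$ is the restriction
      of a natural family $\mu$, where $\mu_{\topo{X}}$ sends $n$-tuples of
      arbitrary subsets of $\topo{X}$ to subsets of $\T\topo{X}$ and is monotone
      in each argument;
\item \emph{Scott-continuous} if all the maps $\lambda_{\topo{X}}$ preserve
      directed unions in each argument.
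\end{itemize}

Fix a set $\Phi$ of proposition letters. A \emph{model}
$\mf{X}=(\topo{X},\gamma,V)$ consists of a space $\topo{X}\in\cat{C}$, a
continuous map $\gamma:\topo{X}\to\T\topo{X}$ and a valuation
$V:\Phi\to\Omega\topo{X}$. A \emph{morphism} from $\mf{X}$ to
$\mf{X}'=(\topo{X}',\gamma',V')$ is a continuous map $f:\topo{X}\to\topo{X}'$
with $\gamma'\circ f=\T f\circ\gamma$ and $V(p)=f^{-1}(V'(p))$ for all
$p\in\Phi$. We put
\[
  \lambda^{\mf{X}}(\vec a)=\gamma^{-1}(\lambda_{\topo{X}}(\vec a)).
\]
For a morphism $f:\mf{X}\to\mf{X}'$, naturality gives
\begin{equation}\label{eq:mor}
  f^{-1}(\lambda^{\mf{X}'}(\vec b))
  =\gamma^{-1}\big((\T f)^{-1}(\lambda_{\topo{X}'}(\vec b))\big)
  =\lambda^{\mf{X}}(f^{-1}(\vec b)).
\end{equation}
The same notation and the same identity apply to an extension $\mu$ of
$\lambda$, with the $b_k$ now arbitrary subsets.

\subsection{Modal and behavioural equivalence}

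The \emph{formulas} over $\Phi$ and $\Lambda$ are given by
\[
  \phi::=\top\mid p\mid\phi\wedge\phi\mid\bigvee_{j\in J}\phi_j
         \mid\heartsuit^{\lambda}(\phi_1,\dots,\phi_n),
\]
where $J$ may be any set, and $\bot$ is the empty disjunction. The \emph{truth
set} $\sem{\phi}^{\mf{X}}\in\Omega\topo{X}$ is defined by reading $\top$, $p$,
$\wedge$ and $\bigvee$ as the whole space, $V(p)$, intersection and union, and
by
\[
  \sem{\heartsuit^{\lambda}(\phi_1,\dots,\phi_n)}^{\mf{X}}
  =\lambda^{\mf{X}}(\sem{\phi_1}^{\mf{X}},\dots,\sem{\phi_n}^{\mf{X}}).
\]
States $x$ of $\mf{X}$ and $x'$ of $\mf{X}'$ are \emph{modally equivalent},
$x\modeq x'$, if for every $\phi$ we have $x\in\sem{\phi}^{\mf{X}}$ iff
$x'\in\sem{\phi}^{\mf{X}'}$. They are \emph{behaviourally equivalent},
$x\simeq x'$, if $f(x)=f'(x')$ for some model $\mf{Y}$ and morphisms
$f:\mf{X}\to\mf{Y}$ and $f':\mf{X}'\to\mf{Y}$.

\section{Merging models}\label{sec:merge}

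In this section we map a family of models into a single model in such a way
that modally equivalent states are identified. Families of two models suffice
until Section~\ref{sec:final}.

\begin{asm}\label{asm}
From now on, unless stated otherwise, $\cat{C}$ is one of $\cat{Top}$,
$\cat{Sob}$ and $\cat{KSob}$, the functor $\T:\cat{C}\to\cat{C}$ sends sober
spaces to sober spaces, and $\Lambda$ is a characteristic signature for $\T$.
(The condition on $\T$ is automatic unless $\cat{C}=\cat{Top}$.)
\end{asm}

\begin{defi}\label{def:merge}
Let $\mf{X}_i=(\topo{X}_i,\gamma_i,V_i)$ be models indexed by a set $I$, which
is required to be finite if $\cat{C}=\cat{KSob}$. Let $\topo{W}$ be the disjoint
union of their sets of states, and take as its opens the sets
\[
  \sem{\phi}=\bigsqcup_{i\in I}\sem{\phi}^{\mf{X}_i},
\]
where $\phi$ is a formula. Let $\eta:\topo{W}\to\topo{Y}$ be the sobrification,
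and let $f_i:\topo{X}_i\to\topo{Y}$ be the restriction of $\eta$ to the $i$-th
summand.
\end{defi}

Although there is a proper class of formulas, the $\sem{\phi}$ are subsets of
one fixed set. They form a topology because the language has $\top$, $\wedge$
and $\bigvee$. By (S1), for each $\phi$ there is a unique open $\tilde{\phi}$ of
$\topo{Y}$ with $\eta^{-1}(\tilde{\phi})=\sem{\phi}$, that is, with
\begin{equation}\label{eq:tilde}
  f_i^{-1}(\tilde{\phi})=\sem{\phi}^{\mf{X}_i}\qquad\text{for all }i\in I,
\end{equation}
and every open of $\topo{Y}$ has this form.

\begin{lem}\label{lem:merge}
There is a model $\mf{Y}=(\topo{Y},\nu,V)$ such that every $f_i$ is a morphism
$\mf{X}_i\to\mf{Y}$.
\end{lem}

\begin{proof}
Truth sets are open, so the inclusions $\topo{X}_i\to\topo{W}$ are continuous,
and hence so are the $f_i$. If $\cat{C}=\cat{KSob}$, then $\topo{W}$ is a finite
union of continuous images of compact spaces, so $\topo{W}$ and $\topo{Y}$ are
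compact. In all cases, then, $\topo{Y}$ lies in $\cat{C}$ and $\T\topo{Y}$ is
sober.

Let $g:\topo{W}\to\T\topo{Y}$ be the function which equals
$\T f_i\circ\gamma_i$ on the $i$-th summand. By naturality of
$\lambda\in\Lambda$ and by~\eqref{eq:tilde},
\begin{align*}
  g^{-1}\big(\lambda_{\topo{Y}}(\tilde{\phi_1},\dots,\tilde{\phi_n})\big)
  &=\bigsqcup_{i\in I}\gamma_i^{-1}\big(\lambda_{\topo{X}_i}
     (\sem{\phi_1}^{\mf{X}_i},\dots,\sem{\phi_n}^{\mf{X}_i})\big)\\
  &=\sem{\heartsuit^{\lambda}(\phi_1,\dots,\phi_n)},
\end{align*}
which is open in $\topo{W}$. As $\Lambda$ is characteristic, $g$ is continuous.
By (S2) we have $g=\nu\circ\eta$ for some continuous
$\nu:\topo{Y}\to\T\topo{Y}$.
\[
\begin{tikzcd}[column sep=3.5em]
  \topo{X}_i \arrow[r] \arrow[d,"\gamma_i"']
    & \topo{W} \arrow[r,"\eta"] \arrow[dr,"g"']
    & \topo{Y} \arrow[d,dashed,"\nu"] \\
  \T\topo{X}_i \arrow[rr,"\T f_i"'] & & \T\topo{Y}
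\end{tikzcd}
\]
On the $i$-th summand this equation reads $\T f_i\circ\gamma_i=\nu\circ f_i$.
Finally put $V(p)=\tilde{p}$. Then $f_i^{-1}(V(p))=V_i(p)$
by~\eqref{eq:tilde}.
\end{proof}

We call $\mf{Y}$ the \emph{merge} of the family $(\mf{X}_i)_{i\in I}$.

\begin{prop}\label{prop:me-be}
If $x\modeq x'$ then $x\simeq x'$.
\end{prop}

\begin{proof}
Merge the two models. The states $x$ and $x'$ lie in the same opens of
$\topo{W}$, so $\eta(x)$ and $\eta(x')$ lie in the same opens of $\topo{Y}$.
Since $\topo{Y}$ is $T_0$, they are equal.
\end{proof}

\section{Bisimulations}\label{sec:bisim}

It remains to compare the two equivalences with $\Lambda$-bisimilarity, a notion
which~\cite{BGV22} adapts from~\cite{GS13,BH17}. The two propositions below are
elementary, and we prove them by the arguments
of~\cite[Propositions~8.4 and~8.7]{BGV22}.

\begin{defi}
Let $B$ be a relation between the states of $\mf{X}=(\topo{X},\gamma,V)$ and
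$\mf{X}'=(\topo{X}',\gamma',V')$. A pair
$(a,a')\in\Omega\topo{X}\times\Omega\topo{X}'$ is \emph{$B$-coherent} if for all
$(u,u')\in B$ we have $u\in a$ iff $u'\in a'$. The relation $B$ is a
\emph{$\Lambda$-bisimulation} if
\begin{itemize}
\item[(B1)] $(V(p),V'(p))$ is $B$-coherent for all $p\in\Phi$;
\item[(B2)] $(\lambda^{\mf{X}}(\vec a),\lambda^{\mf{X}'}(\vec a\,'))$ is
            $B$-coherent whenever $\lambda\in\Lambda$ and all the pairs
            $(a_k,a_k')$ are $B$-coherent.
\end{itemize}
We write $x\bisim x'$ if some $\Lambda$-bisimulation contains $(x,x')$.
\end{defi}

\begin{prop}\label{prop:bi-me}
If $x\bisim x'$ then $x\modeq x'$. This holds for any $\cat{C}$, $\T$ and
$\Lambda$.
\end{prop}

\begin{proof}
Let $B$ be a $\Lambda$-bisimulation. The $B$-coherent pairs include the pair of
whole spaces, and they are closed under componentwise binary intersections and
arbitrary unions. Together with (B1) and (B2), this shows by induction on $\phi$
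that $(\sem{\phi}^{\mf{X}},\sem{\phi}^{\mf{X}'})$ is $B$-coherent.
\end{proof}

\begin{cor}\label{cor:mor}
If $f:\mf{X}\to\mf{X}'$ is a morphism, then $x\modeq f(x)$ for every state $x$.
\end{cor}

\begin{proof}
The coherent pairs for the graph of $f$ are the pairs $(f^{-1}(b),b)$ with $b$
open. So the graph is a $\Lambda$-bisimulation, by the condition on valuations
and~\eqref{eq:mor}.
\end{proof}

\begin{prop}\label{prop:be-bi}
Suppose $\Lambda$ is monotone extendable. If $x\simeq x'$ then $x\bisim x'$.
\end{prop}

\begin{proof}
Given morphisms $f:\mf{X}\to\mf{Y}$ and $f':\mf{X}'\to\mf{Y}$, we show that
$B=\{(u,u')\mid f(u)=f'(u')\}$ is a $\Lambda$-bisimulation. Condition (B1) holds
because $V(p)$ and $V'(p)$ are the preimages of the same subset of $\mf{Y}$. For
(B2), let $\mu$ be a monotone extension of $\lambda$, let the pairs $(a_k,a_k')$
be $B$-coherent, and put $b_k=f[a_k]$. Then $a_k\subseteq f^{-1}(b_k)$, and
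coherence gives $(f')^{-1}(b_k)\subseteq a_k'$. By monotonicity
and~\eqref{eq:mor},
\[
  \lambda^{\mf{X}}(\vec a)\subseteq f^{-1}(\mu^{\mf{Y}}(\vec b))
  \qquad\text{and}\qquad
  (f')^{-1}(\mu^{\mf{Y}}(\vec b))\subseteq\lambda^{\mf{X}'}(\vec a\,').
\]
So if $f(u)=f'(u')$ and $u\in\lambda^{\mf{X}}(\vec a)$, then
$u'\in\lambda^{\mf{X}'}(\vec a\,')$. Exchanging the two models gives the
converse.
\end{proof}

We have now proved the main theorem.

\begin{thm}\label{thm:main}
Let $\T$ be an endofunctor on $\cat{Sob}$, on $\cat{KSob}$ or on $\cat{Top}$,
preserving sobriety in the last case. Let $\Lambda$ be a characteristic
signature for $\T$, and let $x$ and $x'$ be states of two models. Then
$x\modeq x'$ iff $x\simeq x'$. If $\Lambda$ is also monotone extendable, then
\[
  x\bisim x'\quad\text{iff}\quad x\modeq x'\quad\text{iff}\quad x\simeq x'.
\]
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{prop:me-be} and
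Corollary~\ref{cor:mor}. The second is the cycle of implications given by
Propositions~\ref{prop:bi-me}, \ref{prop:me-be} and~\ref{prop:be-bi}.
\end{proof}

Lemma~\ref{lem:merge} applies to $\cat{KSob}$ because compactness survives the
removal of open sets. The Hausdorff property does not. It is asked
in~\cite[Section~9]{BGV22} whether modal and behavioural equivalence
nevertheless agree over $\cat{KHaus}$. With one proposition letter they can
already differ.

\begin{exa}
Let $\T$ be the identity functor on $\cat{KHaus}$, let $\Phi=\{p\}$, and let
$\Lambda$ consist of the lifting $\lambda_{\topo{X}}(a)=a$. This signature is
characteristic, monotone extendable and Scott-continuous. On the one-point
compactification $\mathbb{N}\cup\{\infty\}$ put $\gamma(n)=n+1$ and
$\gamma(\infty)=\infty$. The valuations $V(p)=\mathbb{N}$ and
$V'(p)=\mathbb{N}\cup\{\infty\}$ give two models, and
$\{(n,n)\mid n\in\mathbb{N}\}$ is a $\Lambda$-bisimulation between them. Hence
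the two copies of $0$ are modally equivalent.

Suppose that morphisms $f$ and $f'$ into a Hausdorff model with transition map
$\nu$ satisfy $f(0)=f'(0)$. Then $f(n)=\nu^n(f(0))=f'(n)$ for all $n$, so
$f(\infty)=f'(\infty)$ by continuity. This is impossible, as $\infty\in V'(p)$
and $\infty\notin V(p)$.
\end{exa}

\section{A final model}\label{sec:final}

Scott-continuity enters only when we ask for a final model, and only as a bound
on size. The argument follows the classical solution set
pattern~\cite{AM89,Bar93}. As in~\cite{Gol06,KL09}, the bound comes from a set
of formulas that separates states. Call a model \emph{reduced} if no two
distinct states of it are modally equivalent.

\begin{lem}\label{lem:reduced}
Every merge $\mf{Y}$ is reduced.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:mor}, the open set $\sem{\phi}^{\mf{Y}}$ has the
property~\eqref{eq:tilde} which determines $\tilde{\phi}$. So every open of the
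$T_0$ space $\topo{Y}$ is a truth set.
\end{proof}

Let $F$ be the set of formulas built from $\top$, $\bot$ and the proposition
letters by binary conjunctions, binary disjunctions and modalities, and let
$\mathsf{P}F$ be its powerset.

\begin{lem}\label{lem:size}
If $\Lambda$ is Scott-continuous, then the set of states of any reduced model
$\mf{X}$ injects into $\mathsf{P}F$.
\end{lem}

\begin{proof}
Let $D=\{\sem{\psi}^{\mf{X}}\mid\psi\in F\}$. As in~\cite[Lemma~7.3]{BGV22}, we
show that every truth set is a union of members of $D$. Such unions include the
whole space and each $V(p)$, and they are closed under binary intersections and
arbitrary unions. Since $D$ is closed under finite unions, each of them is a
\emph{directed} union of members of $D$. Since $D$ is closed under the
operations $\lambda^{\mf{X}}$, Scott-continuity, applied to one argument at a
time, shows that these unions are too. The claim follows by induction on
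formulas. So states of $\mf{X}$ that agree on $F$ are modally equivalent, and
$x\mapsto\{\psi\in F\mid x\in\sem{\psi}^{\mf{X}}\}$ is injective.
\end{proof}

This yields~\cite[Theorem~7.14 and Remark~7.16]{BGV22}.

\begin{thm}\label{thm:final}
Let $\T$ be an endofunctor on $\cat{Sob}$, or an endofunctor on $\cat{Top}$ that
preserves sobriety. If $\T$ has a Scott-continuous characteristic signature,
then there is a final model.
\end{thm}

\begin{proof}
The models whose set of states is a subset of $\mathsf{P}F$ form a set. Let
$\mf{Z}$ be their merge. Any model $\mf{X}$ has a morphism to the merge of the
one-element family $(\mf{X})$. By Lemmas~\ref{lem:reduced} and~\ref{lem:size}
that merge is isomorphic to a member of our set, so $\mf{X}$ has a morphism to
$\mf{Z}$. If $f$ and $f'$ are two such morphisms, then
$f(x)\modeq x\modeq f'(x)$ for all $x$ by Corollary~\ref{cor:mor}. As $\mf{Z}$
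is reduced, $f=f'$.
\end{proof}

Without Scott-continuity there may be no final model. So
Proposition~\ref{prop:me-be} covers cases that no argument through a final model
can reach.

\begin{exa}\label{exa:nofinal}
Let $\cat{C}=\cat{Sob}$ and $\Phi=\emptyset$. Let $\T\topo{X}$ be the powerset
of $\Omega\topo{X}$, with subbasic opens
$\lambda_{\topo{X}}(a)=\{N\mid a\in N\}$, and let
$\T f(N)=\{b\mid f^{-1}(b)\in N\}$. The space $\T\topo{X}$ is a power of the
Sierpi\'nski space, hence sober, and $\{\lambda\}$ is a characteristic
signature. Thus modal and behavioural equivalence agree. By Lambek's lemma, which
says that the structure map of a final coalgebra is invertible, the space
$\topo{Z}$ of a final model would satisfy $|\topo{Z}|=2^{|\Omega\topo{Z}|}$. But
$|\topo{Z}|\le|\Omega\topo{Z}|$, since distinct points of a $T_0$ space have
distinct closures.
\end{exa}

\section{Conclusion}

Both the coincidence of the three equivalences and the existence of a final
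model follow from Lemma~\ref{lem:merge}. We close with three comments on its
scope.

\begin{description}
\item[Other separation properties]
  Sobriety was used only through Fact~\ref{fact:sob} and the $T_0$ axiom. That
  fact remains true with ``$T_0$'' in place of ``sober'', with $\eta$ the
  $T_0$ quotient. So the same proofs give Theorems~\ref{thm:main}
  and~\ref{thm:final} for endofunctors on $\cat{Top}$ that preserve $T_0$
  spaces.
\item[Scott-continuity]
  Example~\ref{exa:nofinal} shows that the first claim of
  Theorem~\ref{thm:main} applies to functors with no Scott-continuous
  characteristic signature. We have not determined whether such a functor can
  also satisfy the hypotheses of the second claim.
\item[Final models over compact spaces]
  The proof of Theorem~\ref{thm:final} merges infinitely many models, which may
  destroy compactness. It therefore does not settle the existence of final
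  models over $\cat{KSob}$, a question left open in~\cite[Remark~7.16]{BGV22}.
\end{description}

\end{document}
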